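\documentclass[11pt,twoside]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ea}{E_{\textup{at}}}
\newcommand{\Ha}{H_{\textup{at}}}
\newcommand{\ip}[2]{\left\langle #1 \,\middle|\, #2 \right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Short Proofs of Ionization Inequalities\\ for Hydrogen and Helium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anapolitanos and Hofacker recently proved that every transfer of electrons among infinitely separated hydrogen and helium atoms raises the energy. We give a short proof of this theorem. It shows that a single number, the binding energy of hydrogen, separates all ionization energies of the two elements from all their electron affinities. The main step combines the Benguria--Lieb multiplier with the Pauli principle and the virial theorem. It needs no spectral values beyond the first two levels of a one-electron atom, and no numerical estimates. We also replace their proof of the energy condition for a hydrogen molecule near a conducting plate by a trial-state argument, which works at every bond length and gives a constant four times as large.
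\end{abstract}

\section{Main results and notation}

Fix $K$ nuclei with charges $\underline Z=(Z_1,\ldots,Z_K)$ at distinct points $\underline R=(R_1,\ldots,R_K)$. In the units of \cite{AH}, a system of $N$ electrons in their field is described by
\begin{align}\label{DefH}
H(N,\underline Z,\underline R):=\sum_{i=1}^N\Big(-\Delta_{x_i}-\sum_{k=1}^K\frac{Z_k}{|x_i-R_k|}\Big)
+\sum_{i<j}\frac1{|x_i-x_j|}+\sum_{k<l}\frac{Z_kZ_l}{|R_k-R_l|}
\end{align}
on the fermionic space $\bigwedge^N(L^2(\R^3)\otimes\C^2)$. For one nucleus of charge $Z$ at the origin this becomes
\begin{align}\label{DefHat}
\Ha(N,Z):=\sum_{i=1}^N\Big(-\Delta_{x_i}-\frac{Z}{|x_i|}\Big)+\sum_{i<j}\frac1{|x_i-x_j|}\,.
\end{align}
We write $E(N,\underline Z,\underline R)$ and $\Ea(N,Z)$ for the infima of the spectra, with $\Ea(0,Z):=0$. Expectation values of Hamiltonians are understood as quadratic forms on $H^1$. The energy needed to remove the $N$-th electron is
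\begin{align}\label{DefI}
I(N,Z):=\Ea(N-1,Z)-\Ea(N,Z)\qquad\qquad(N\geq1)\,.
\end{align}
For integer $Z$, the numbers $I(N,Z)$ with $N\leq Z$ are the ionization energies of the atom, and those with $N>Z$ are its electron affinities.

As the nuclei move apart, $E(N,\underline Z,\underline R)$ tends to the smallest sum of atomic energies that can be obtained by sharing the electrons among them \cite{MorganSimon}. For a neutral system, \emph{Condition} (E) says that this minimum is attained only by neutral atoms. It is a hypothesis in the derivation of the van der Waals law by Anapolitanos and Sigal \cite{AS}, who verified it for hydrogen atoms. They also observed that it follows from the stronger \emph{Condition} (E'), which requires every electron affinity of one atom to be smaller than every ionization energy of any other. For two helium atoms, Condition (E) follows from work of Briet, Duclos and Hogreve \cite{BDH}. Anapolitanos and Hofacker \cite[Theorem 1.1]{AH} proved it for arbitrary mixtures of hydrogen and helium, and deduced the van der Waals law for such mixtures from \cite{AS}. Our main purpose is to give a simpler proof of their theorem, which is Estimate \eqref{CondE} below.

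\begin{theorem}\label{theoMain}
Let $Z_1,\ldots,Z_K\in\{1,2\}$, and let $n_1,\ldots,n_K$ be integers, not all zero, such that $Z_k+n_k\geq0$ for all $k$ and $\sum_{k=1}^K n_k=0$. Then
\begin{align}\label{CondE}
\sum_{k=1}^K\Ea(Z_k,Z_k)<\sum_{k=1}^K\Ea(Z_k+n_k,Z_k)\,.
\end{align}
Moreover, for $Z\in\{1,2\}$,
\begin{align}\label{Threshold}
I(N,Z)\geq\frac14\quad\text{if }1\leq N\leq Z\,,\qquad\qquad I(N,Z)<\frac14\quad\text{if }N>Z\,.
\end{align}
\end{theorem}

The inequalities \eqref{Threshold} give Condition (E') for all mixtures, whereas \cite[Proposition 2.2]{AH} states it for pure helium. They imply Estimate \eqref{CondE} by summation. Their only delicate part is the bound $I(N,2)<1/4$ for $N\geq3$.

\begin{remark}
The proof in \cite{AH} estimates the total energies separately. It starts from the Bazley--Fox type bound $\Ea(2,1)\geq-0.2887$ of \cite{BDH}. Lieb's bound on the number of bound electrons \cite{Lieb} and Hofacker's recursion \cite{Hofacker} turn this into lower bounds for $\Ea(3,2)$ and $\Ea(4,2)$. These are compared with a variational bound for $\Ea(2,2)$ for each possible neutral group of ions. We estimate the difference $I(N,2)$ directly, for all $N\geq3$ at once, and use none of these results.

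Liang \cite{Liang} has recently proved $I(3,2)=0$, which is much stronger than our bound for $N=3$. He also reports related computer-assisted work of Shelley, Yang and Tartakovsky. His proof is considerably longer, relies on quantitative information about the helium ground state, and does not cover four electrons. We do not use it.
\end{remark}

\begin{remark}
The tools of our proof are classical. Testing the Schr\"odinger equation with the weight $|x_i|$ and applying the triangle inequality is the method of Benguria and Lieb \cite{Lieb}. For its formulation through the IMS formula, and for the use of the Pauli principle to control the localization error, see Nam \cite{Nam,NamSurvey}. Weighted arguments of this kind were used to bound ionization energies of large atoms by Seco, Sigal and Solovej \cite{SSS}. Bounding a one-electron Hamiltonian from below by its two lowest levels is also standard, and appears for example in \cite{Liang}. The observation made here is that this last bound, applied once with the weight and once without it, already excludes $I(N,2)\geq1/4$.
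\end{remark}

We now turn to the hydrogen molecule. The analysis of its interaction with a perfectly conducting plate in \cite{ABH} assumes that an electron cannot lower the energy by leaving the molecule for the plate. With $E(N,\underline Z):=\inf_{\underline R}E(N,\underline Z,\underline R)$, this assumption follows from
\begin{align}\label{Plate}
E(2,(1,1))<E(1,(1,1))+\frac{\Ea(1,1)}{16}=E(1,(1,1))-\frac1{64}\,,
\end{align}
which is \cite[Theorem 1.10]{AH}. The proof given there uses a lower bound on the bond length of $\mathrm H_2^+$, Temple's inequality, and explicit estimates of exponential integrals. Comparing the molecule and its ion at the same nuclear positions avoids all three.

\begin{theorem}\label{theoPlate}
For all $\underline R=(R_1,R_2)$ with $R_1\neq R_2$,
\begin{align}\label{PlateStrong}
E(2,(1,1),\underline R)\leq E(1,(1,1),\underline R)-\frac1{16}\,.
\end{align}
In particular, Estimate \eqref{Plate} holds.
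\end{theorem}

The remaining theorem of \cite{AH}, a lower bound on the size of molecules, already has a short proof. It is neither used nor reproved here.

Theorem \ref{theoMain} is proved in Section \ref{secMain} and Theorem \ref{theoPlate} in Section \ref{secPlate}.

\section{Proof of Theorem \ref{theoMain}}\label{secMain}

We use four textbook facts.
\begin{enumerate}
\item[\bf i)] \emph{The hydrogen spectrum} \cite[Chapter 10]{Teschl}. For $Z>0$, the operator $-\Delta-Z/|x|$ on $L^2(\R^3)$ has the simple lowest eigenvalue $-Z^2/4$, with normalized eigenfunction
\[
\phi_Z(x):=(Z^3/8\pi)^{1/2}\,e^{-Z|x|/2}\,.
\]
The rest of its spectrum lies in $[-Z^2/16,\infty)$. In particular, $I(1,1)=1/4$ and $I(1,2)=1$.
\item[\bf ii)] \emph{The HVZ theorem} \cite[Section XIII.5]{RS4}. The essential spectrum of $\Ha(N,Z)$ is $[\Ea(N-1,Z),\infty)$. Thus $\Ha(N,Z)$ has a ground state if $I(N,Z)>0$.
\item[\bf iii)] \emph{The Pauli principle.} For $f\in L^2(\R^3)$, let $P_f:=|f\rangle\langle f|$, and let a subscript $i$ indicate action in the variable $x_i$. Since the orbital $f$ can hold at most two electrons, $\sum_{i=1}^N(P_f)_i\leq2\|f\|^2$ on $\bigwedge^N(L^2(\R^3)\otimes\C^2)$.
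\item[\bf iv)] \emph{Newton's theorem} \cite[Theorem 9.7]{LiebLoss}. For a radial probability density $\rho$ on $\R^3$,
\[
\int\frac{\rho(y)}{|x-y|}\,dy=\int\frac{\rho(y)}{\max(|x|,|y|)}\,dy\leq\frac1{|x|}\,.
\]
\end{enumerate}

We begin with hydrogen, where the argument is that of \cite[Proposition A.1]{AS}.

\begin{lemma}\label{lmHydrogen}
For all $N\geq2$, we have $I(N,1)<1/4$.
\end{lemma}

\begin{proof}
We may assume $I(N,1)>0$, so that $\Ha(N,1)$ has a normalized ground state $\psi$. In the decomposition
\[
\Ha(N,1)=\Ha(N-1,1)+\Big(-\Delta_{x_N}-\frac1{|x_N|}\Big)+\sum_{j<N}\frac1{|x_j-x_N|}\,,
\]
the expectations of the first two terms in $\psi$ are at least $\Ea(N-1,1)$ and $-1/4$, and that of the third is strictly positive.
\end{proof}

The first ionization energy of helium is estimated by the usual screening argument. For normalized $u,v\in H^1(\R^3)$, the Slater determinant of $u$ with spin up and $v$ with spin down is normalized and has the same energy as the product $u(x_1)v(x_2)$. Such products are therefore admissible trial states for two electrons.

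\begin{lemma}\label{lmHelium}
We have $I(2,2)\geq1/4$.
\end{lemma}

\begin{proof}
Take the trial state $\phi_2(x_1)\phi_1(x_2)$. By Newton's theorem, the potential of the density $\phi_2^2$ is at most $1/|x|$. Hence
\[
\Ea(2,2)\leq\Ea(1,2)+\ip{\phi_1}{\Big(-\Delta-\frac2{|x|}+\frac1{|x|}\Big)\phi_1}=\Ea(1,2)-\frac14\,.\qedhere
\]
\end{proof}

The main step concerns the negative ions of helium.

\begin{proposition}\label{propAffinity}
For all $N\geq3$, we have $I(N,2)<1/4$.
\end{proposition}

\begin{proof}
Suppose that $I(N,2)\geq1/4$, and let $\psi$ be a normalized ground state of $\Ha(N,2)$. Write $\langle A\rangle:=\ip{\psi}{A\psi}$ and
\[
T:=\sum_{i}\langle-\Delta_{x_i}\rangle\,,\qquad
U:=\sum_{i}\Big\langle\frac1{|x_i|}\Big\rangle\,,\qquad
W:=\sum_{i<j}\Big\langle\frac1{|x_i-x_j|}\Big\rangle\,.
\]
We derive incompatible upper and lower bounds for $U$.

By fact i), the operator $h:=-\Delta-2/|x|$ satisfies $h+\frac14\geq-\frac34P_{\phi_2}$. Let $\chi:\R^3\to\R$ be bounded and Lipschitz, and put $\chi_i:=\chi(x_i)$. Since $\chi P_{\phi_2}\chi=P_{\chi\phi_2}$, the Pauli principle gives
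\begin{align}\label{Key}
\sum_{i=1}^N\ip{\chi_i\psi}{\Big(h_i+\frac14\Big)\chi_i\psi}
\geq-\frac34\sum_{i=1}^N\big\langle(P_{\chi\phi_2})_i\big\rangle
\geq-\frac32\,\|\chi\phi_2\|^2\,.
\end{align}

\medskip\noindent\underline{Step 1: The upper bound.}
The normalized dilations of $\psi$ have energy $\lambda^2T+\lambda(W-2U)$, $\lambda>0$, and this is minimal at $\lambda=1$. Thus $2T=2U-W$, which is the virial theorem, and so $T\leq U$. Estimate \eqref{Key} with $\chi=1$ reads $T-2U+N/4\geq-3/2$. Therefore
\begin{align}\label{Uupper}
U\leq2U-T\leq\frac{N+6}4\,.
\end{align}

\noindent\underline{Step 2: The lower bound.}
Testing the eigenvalue equation with $\chi_i^2\psi$ and taking the real part gives the IMS identity
\begin{align}\label{IMS}
\big\langle|\nabla\chi(x_i)|^2\big\rangle=\ip{\chi_i\psi}{\big(\Ha(N,2)-\Ea(N,2)\big)\chi_i\psi}\,.
\end{align}
The function $\chi_i\psi$ is still antisymmetric in the $N-1$ electrons other than the $i$-th. On it, the Hamiltonian of those electrons is thus bounded below by $\Ea(N-1,2)\geq\Ea(N,2)+\frac14$. Consequently,
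\[
\big\langle|\nabla\chi(x_i)|^2\big\rangle\geq\ip{\chi_i\psi}{\Big(h_i+\frac14\Big)\chi_i\psi}
+\sum_{j\neq i}\Big\langle\frac{\chi_i^2}{|x_i-x_j|}\Big\rangle\,.
\]
Summing over $i$ and using Estimate \eqref{Key}, we find
\begin{align}\label{Weighted}
\sum_{i=1}^N\big\langle|\nabla\chi(x_i)|^2\big\rangle\geq-\frac32\,\|\chi\phi_2\|^2
+\sum_{i<j}\Big\langle\frac{\chi_i^2+\chi_j^2}{|x_i-x_j|}\Big\rangle\,.
\end{align}
Now choose $\chi(x)=(\min(|x|,n)+1/n)^{1/2}$ and let $n\to\infty$. Since $|\nabla\chi|^2\leq1/(4|x|)$, the left-hand side is at most $U/4$. On the right-hand side,
\[
\|\chi\phi_2\|^2\longrightarrow\int|x|\,\phi_2(x)^2\,dx=4\int_0^\infty r^3e^{-2r}\,dr=\frac32\,.
\]
By Fatou's lemma and $|x_i|+|x_j|\geq|x_i-x_j|$, each term of the last sum in Estimate \eqref{Weighted} has lower limit at least $1$. Hence
\begin{align}\label{Ulower}
\frac U4\geq\frac{N(N-1)}2-\frac94\,.
\end{align}

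For $N=3$, Estimates \eqref{Uupper} and \eqref{Ulower} say that $3\leq U\leq9/4$. In general they give $N(8N-9)\leq42$, which is false for every $N\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoMain}]
The inequalities \eqref{Threshold} are the values $I(1,1)=1/4$ and $I(1,2)=1$ together with Lemmas \ref{lmHydrogen} and \ref{lmHelium} and Proposition \ref{propAffinity}. Adding or removing electrons one at a time, we obtain from them
\[
\Ea(Z_k+n_k,Z_k)-\Ea(Z_k,Z_k)\geq-\frac{n_k}4\qquad\qquad(k=1,\ldots,K)\,,
\]
with strict inequality if $n_k>0$. The $n_k$ add up to zero and at least one of them is positive, so summing over $k$ proves Estimate \eqref{CondE}.
\end{proof}

\section{Proof of Theorem \ref{theoPlate}}\label{secPlate}

As in Lemma \ref{lmHelium}, we add the second electron in a hydrogenic orbital. This time we average over the two nuclei at which the orbital can be centered.

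Let $v:=\phi_{1/2}$ and $d:=|R_1-R_2|$. By Newton's theorem, the density $v^2$ generates the potential $\Phi(|x|)$, where
\[
\Phi(r):=\int\frac{v(y)^2}{\max(r,|y|)}\,dy\,.
\]
This formula shows that $\Phi$ is nonincreasing and that $\Phi(d/2)\leq2\Phi(d)$. Every $x\in\R^3$ is at distance at least $d/2$ from one of the nuclei, so
\begin{align}\label{Average}
\frac{\Phi(|x-R_1|)+\Phi(|x-R_2|)}2\leq\frac{\Phi(0)+\Phi(d/2)}2\leq\frac{\Phi(0)}2+\Phi(d)\,.
\end{align}
Let $u\in H^1(\R^3)$ be normalized, and let $\mathcal E(u)$ be its energy with respect to $H(1,(1,1),\underline R)$. For $k=1,2$, the trial state $u(x_1)\,v(x_2-R_k)$ yields
\[
E(2,(1,1),\underline R)\leq\mathcal E(u)+\|\nabla v\|^2-\Phi(0)-\Phi(d)+\int|u(x)|^2\,\Phi(|x-R_k|)\,dx\,.
\]
We average these two inequalities and insert Estimate \eqref{Average}. The terms $\Phi(d)$ cancel, leaving
\[
E(2,(1,1),\underline R)-\mathcal E(u)\leq\|\nabla v\|^2-\frac{\Phi(0)}2
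=\ip{v}{\Big(-\Delta-\frac1{2|x|}\Big)v}=-\frac1{16}\,.
\]
Minimizing $\mathcal E(u)$ proves Estimate \eqref{PlateStrong}.

Finally, $E(1,(1,1))$ is finite, because
\[
H(1,(1,1),\underline R)\geq\frac12\sum_{k=1}^2\Big(-\Delta-\frac2{|x-R_k|}\Big)\geq-1\,.
\]
Taking the infimum over $\underline R$ in Estimate \eqref{PlateStrong} therefore gives Estimate \eqref{Plate}.\hfill$\Box$

\end{document}
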